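\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}{{\tt f}}
\newcommand{\sy}{{\tt y}}
\newcommand{\kk}{\mathfrak k}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Counting stationary solutions]{The number of stationary solutions of the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count stationary solutions of the Cahn-Hilliard equation with prescribed mass in an arbitrary smooth bounded domain of $\R^d$. For $d=2,3,4$ and every mass, the largest number of solutions with energy at most $E$ that are uniformly separated in $L^1$ lies between $e^{cE^d}$ and $e^{CE^d}$. This holds uniformly in the interface width $\ep$, for all $E$ between a constant and $c(\ep|\log\ep|)^{-1}$. In higher dimensions it holds when the volume fraction of one phase is below the sphere packing density. The solutions are built on networks of strings of almost tangent spheres, that is, of degenerate Delaunay unduloids.
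\end{abstract}

\maketitle

\section{Introduction}

Phase separation in a binary alloy filling a container $\Omega\subset\R^d$ is modelled by the Cahn-Hilliard equation
\[
u_t=-\Delta\big(\ep^2\Delta u+f(u)\big),\qquad f=-F',\quad F(u)=\tfrac14(1-u^2)^2,
\]
with no-flux boundary conditions. Throughout, $d\ge2$ and $\Omega$ is bounded, connected and of class $C^\infty$. The flow preserves the mean value $m$ of $u$ and decreases the energy
\[
\mathcal E_\ep(u)=\int_\Omega\Big(\frac\ep2|\nabla u|^2+\frac1\ep F(u)\Big)\,dx,
\]
which is normalized to be comparable to the area of the interface. Stationary states solve
\begin{equation}\label{CH}
\ep^2\Delta u+f(u)=\delta\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad \frac1{|\Omega|}\int_\Omega u=m,
\end{equation}
where the constant $\delta$ is one of the unknowns.

The work of Modica \cite{Mo} and of Hutchinson and Tonegawa \cite{HT} relates solutions of bounded energy to hypersurfaces of constant mean curvature. Conversely, one can start from such a hypersurface and produce a solution. This was done by Pacard and Ritor\'e \cite{PR} in the compact nondegenerate case, by Hern\'andez and Kowalczyk \cite{HK} for the Delaunay unduloids in $\R^d$, and by Kowalczyk and Rizzi \cite{KR} for surfaces with several Delaunay ends. These results treat one interface at a time. Here we ask how large the whole set of solutions of \eqref{CH} is.

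In one dimension the solutions were counted by Grinfeld and Novick-Cohen \cite{GN}. For $d\ge2$, solutions with one spherical interface were found in \cite{AF,WW1}, and solutions with any fixed number of spikes, for metastable $m$, in \cite{BF,WW2}. Lower bounds in terms of the topology of $\Omega$ are given in \cite{BNP} for a related problem with small volume. For the equation $\ep^2\Delta u-u+u^p=0$, Lin, Ni and Wei \cite{LNW} obtained $c(\ep|\log\ep|)^{-d}$ solutions, and Ao, Wei and Zeng \cite{AWZ} obtained $c\ep^{-d}$. On closed manifolds, min-max theory gives about $E^d$ min-max values below the level $E$, for the Allen-Cahn equation \cite{GG} and for $m=0$ \cite{MZ}. None of these bounds grows faster than a power. We show that $E^d$ is the order of the \emph{logarithm} of the number of solutions.

Solutions may come in continuous families, for instance in a ball, so we count only those that are visibly different. Let $\mathcal N_\ep(E,\eta)$ be the largest cardinality of a set of solutions of \eqref{CH} with $\mathcal E_\ep\le E$ and with mutual distances at least $\eta$ in $L^1(\Omega)$. Let $\Delta_d$ be the optimal density of a packing of $\R^d$ by equal balls.

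\begin{theorem}\label{main}
Let $m\in(-1,1)$ satisfy
\begin{equation}\label{mass}
\tfrac12(1-|m|)<\Delta_d .
\end{equation}
There exist $\eta>0$ and $C>1$, depending only on $\Omega$ and $m$, such that
\[
C^{-1}E^d\le\log\mathcal N_\ep(E,\eta)\le CE^d\qquad\text{whenever}\quad 0<\ep<\tfrac12,\quad C\le E\le\frac1{C\ep|\log\ep|}.
\]
The upper bound holds for all $E\ge1$.
\end{theorem}

The classical lattice packings give $\Delta_d>1/2$ for $d\le4$. Thus in dimensions $2$, $3$ and $4$ the theorem covers every mass, including the spinodal range. We will check that every solution has energy $\mathcal O(\ep^{-1})$, which gives:

\begin{corollary}\label{cor}
Under the same hypotheses, for small $\ep$,
\[
\exp\big(c\,\ep^{-d}|\log\ep|^{-d}\big)\le\mathcal N_\ep(\infty,\eta)\le\exp\big(C\ep^{-d}\big).
\]
\end{corollary}

\begin{remark}
The upper bound uses the equation only through an $L^\infty$ estimate. Hence, at resolution $\eta$, the stationary solutions have the same metric entropy, up to a constant factor, as the set of all functions with $|u|\le2$ and energy at most $E$. The theorem includes the sharp interface regime, where $E$ is fixed and $\ep\to0$. We do not know whether \eqref{mass} is needed for $d\ge5$, nor whether the logarithm in Corollary \ref{cor} can be removed.
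\end{remark}

Let us describe the proof. The nodal set of each of our solutions consists of about $E^d$ almost round spheres of the same radius, of order $E^{-1}$. A Lyapunov-Schmidt reduction, in the form of the localized energy method of \cite{GW,LNW}, leads to a function of their centers with exponentially decaying interactions. Minimizing it, as in those papers, gives one solution for each number of spheres. To get exponentially many we use three groups of spheres, with interactions of very different sizes.

The first group forms strings along a fixed network in $\Omega$. A string of tangent spheres is the limit of the unduloids of \cite{HK} as their necks close. Placing such strings along a balanced graph is an idea of Kapouleas \cite{Ka}; for spikes see \cite{Ma,AMW,AMPW}. Our network must meet $\partial\Omega$ orthogonally and be nondegenerate. Its junctions must have angles larger than $60^\circ$, so that different strings do not touch. It must also carry only one system of tensions, since the strings are almost inextensible. The main geometric step is to show that \emph{every} domain contains such a network. The second group is a grid of weaker strings attached to the first. It has $cE^d$ short rungs, each of which can be kept or omitted. The third and weakest group supplies the remaining mass, and its position is found by minimization.

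\section{Preliminaries}

Replacing $u$ by $-u$ we may assume $m\le0$. Fix $\theta\in(0,1)$ with
\begin{equation}\label{theta}
(1+\theta)^d\,\frac{1+m}2<\Delta_d.
\end{equation}
We work along an arbitrary sequence of pairs $(\ep,R_0)$ such that
\begin{equation}\label{regime}
\ep\to0,\qquad \ep R_0\to0,\qquad R_0/|\log\ep|\to\infty .
\end{equation}
We write $a\lesssim b$ for $a\le e^{o(R_0)}b$. This notation absorbs all powers of $\ep$ and of $R_0$, and hence volumes, numbers of points, and the choice of norms on finite dimensional spaces.

\subsection{The radial solution}

Let $u_->-1$ be close to $-1$ and set $\kappa^2=3u_-^2-1$, $\Lambda=\kappa/\ep$, $D=\Lambda\Omega$. With $u(x)=u_-+v(\Lambda x)$, problem \eqref{CH} becomes
\begin{equation}\label{veq}
-\Delta v+v-p(v)=\mathrm{const}\ \text{ in }D,\qquad\partial_\nu v=0,\qquad\int_Dv=(m-u_-)|D|,
\end{equation}
where $p(v)=-\kappa^{-2}(3u_-v^2+v^3)$.

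The equation $-\Delta w+w=p(w)$ is a rescaling of $-\Delta w=-w^3+w^2-\mu w$ with $\mu=\frac13-\frac1{9u_-^2}$, and $\mu\uparrow\frac29$ as $u_-\downarrow-1$. By \cite[Theorems 2 and 4]{LR} it has a unique positive, radial, decaying solution $w$ in $\R^d$. This solution is decreasing, and the kernel of
\[
\mathcal L=-\Delta+1-p'(w)
\]
is spanned by the functions $\partial_kw$. In particular $w$ depends continuously on $u_-$. If $R$ is defined by $w(R)=1$, then $(1+u_-)R$ tends to a positive limit, and $w-w_*(|x|-R)\to0$ uniformly, where $w_*(t)=1-\tanh(t/2)$.

\begin{lemma}\label{bubble}
Write $r=|x|$. For $R$ large the following hold.
\begin{enumerate}
\item For each $\iota>0$, $w+|\nabla w|\le C_\iota e^{-(1-\iota)(r-R)_+}$. Moreover $\int w=(2+o(1))|B_R|$ and $\int_{B_{2R}}\big(|\nabla w|^2+F(u_-+w)\big)\le CR^{d-1}$.
\item If $|h|\le e^{-(r-R)_+/2}$ and $h\perp\ker\mathcal L$, then $\mathcal L\phi=h$ has a solution with $|\phi|+|\nabla\phi|\le R^Ce^{-(r-R)_+/2}$.
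\item The decaying radial solution of $\mathcal L\zeta=p'(w)$ satisfies $\int\zeta\le-cR^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $1-p'(w)$ is as close to $1$ as we wish when $R$ and $|r-R|$ are large. The comparison principle gives the stated decay. For $r<R$ it gives exponential convergence, in $R-r$, to the largest root $2+\mathcal O(R^{-1})$ of $p(v)=v$. This proves (1).

On spherical harmonics of degree $k$, $\mathcal L$ acts as its radial part plus $c_kr^{-2}$, where $c_k=k(k+d-2)$. Centered at $r=R$, these operators converge to the linearization at $w_*$, whose lowest eigenvalue $0$ is simple and isolated. Eigenfunctions with eigenvalue below $1/2$ decay exponentially in $|r-R|$, uniformly in $R$. Hence for $k=0,1,2$ there is exactly one eigenvalue $\mu_k$ below some fixed $c>0$. Its positive eigenfunction $\psi_k$, suitably normalized, converges to $-w_*'$. We have $\mu_1=0$ and $\psi_1=-w'$, so
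\[
\mu_k\int\psi_k\psi_1=(c_k-c_1)\int r^{-2}\psi_k\psi_1,\qquad\text{that is,}\quad\mu_k=(c_k-c_1+o(1))R^{-2}.
\]
The operators increase with $k$. So the nonzero spectrum of $\mathcal L$ is at distance at least $cR^{-2}$ from $0$. Elliptic estimates and the barrier $e^{-r/2}$ give (2).

Finally, let $\psi$ be $\psi_0$ normalized in $L^2(\R^d)$. Integrating the equations for $\psi$ and $\zeta$ we find $\int p'(w)\psi=(1-\mu_0)\int\psi\ge cR^{(d-1)/2}$ and
\[
\int\zeta=\int p'(w)+\int p'(w)\zeta=\frac1{\mu_0}\Big(\int p'(w)\psi\Big)^2+\mathcal O(R^d)\le-cR^{d+1}.\qedhere
\]
\end{proof}

The spheres will be separated by gaps of size at least $g$, and their centers by at least $L$, where
\[
g=\theta R,\qquad L=2R+g.
\]
Put $b=R+2g/5$. Let $\chi$ be a fixed cutoff function of $|x|-b$, equal to $1$ in $B_{b-1}$ and supported in $B_b$. Let $K=K(|x|)$ be the decaying fundamental solution of $-\Delta+1$, and set
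\[
\sigma=\chi p(w),\qquad\tilde w=K*\sigma .
\]
Since $w=K*p(w)$ and $p(w)\ge0$, we have $0\le w-\tilde w\lesssim e^{-4g/5}$. By the mean value property there is a number $A$ such that
\begin{equation}\label{mean}
\int\sigma\,t=A\,t(0)\qquad\text{whenever }\Delta t=t\text{ in }B_b .
\end{equation}
In particular $\tilde w=AK$ outside $B_b$. Since $w\ge K/K(R)$ outside $B_R$, we have $w(b)=e^{-2g/5+o(R)}$, and therefore $A=e^{R+o(R)}$.

The number of spheres will be
\begin{equation}\label{N}
N=\frac{(m-u_-)|D|}{\int\sigma}=\Big(\frac{1+m}2+o(1)\Big)\frac{|D|}{|B_R|}.
\end{equation}
This expression is continuous in $u_-$. It is large for $R\in[R_0,2R_0]$ and changes by a factor close to $2^d$ over this interval. We fix $u_-$ so that $R\in[R_0,2R_0]$ and $N$ is an integer.

\subsection{The Green function near the boundary}

We denote by $\rho$ the distance to the boundary, in $\Omega$ or in $D$ according to the context. Write the Neumann Green function of $-\Delta+1$ in $D$ as $G(x,y)=K(|x-y|)+H(x,y)$, and let
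\[
{\tt d}(x,y)=\min_{z\in\partial D}\big(|x-z|+|z-y|\big)\ge\rho(x)+\rho(y).
\]

\begin{lemma}\label{green}
\begin{enumerate}
\item For each $\iota>0$ we have $|H(x,y)|\le C_\iota e^{-(1-\iota){\tt d}(x,y)}$ if $\rho(x)\ge1$. The same bound holds for the derivatives of any fixed order if also $\rho(y)\ge1$.
\item If $x=\Lambda\sy-t\nu(\sy)$ with $\sy\in\partial\Omega$ and $L/4\le t\le2L$, then
\[
H(x,x)=K(2t)\,{\tt h}(\sy,t/L),\qquad {\tt h}\ge c,\quad\|{\tt h}\|_{C^3(\partial\Omega\times[1/4,2])}\le C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_x=K(|x-\cdot|)$ and $G_x=G(x,\cdot)$. Green's formula gives
\begin{equation}\label{layer}
H(x,y)=-\int_{\partial D}G_x\,\partial_\nu K_y,\qquad(1+2\mathcal K)G_x=2K_x\ \text{ on }\partial D,
\end{equation}
where $\mathcal K$ is the double layer operator. On $\partial D$ we have $|(z-z')\cdot\nu(z')|\le C\ep|z-z'|^2$, so the kernel of $\mathcal K$ is $\mathcal O(\ep|z-z'|\,|K'(|z-z'|)|)$. Thus $\mathcal K$ has norm at most $C_\iota\ep$ in $L^\infty(\partial D)$ with any weight whose logarithm is $(1-\iota)$-Lipschitz. The weight $e^{(1-\iota)|x-z|}$ gives (1).

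For (2) let $z_0=\Lambda\sy$ and ${\tt e}(z)=|x-z|-t$. Since $\ep L\to0$,
\[
|x-z|^2=t^2+|z-z_0|^2+2t(z-z_0)\cdot\nu(z_0)=t^2+(1+o(1))|z-z_0|^2 .
\]
Hence $\int_{\partial D}e^{-{\tt e}}$ and the area of $\{{\tt e}\le1\}$ are both of order $L^{(d-1)/2}$. The functions $K_x/K(t)$ and $-\partial_\nu K_x/K(t)$ are $\mathcal O(e^{-{\tt e}})$. They are positive on $\{{\tt e}\le L\}$ and bounded below on $\{{\tt e}\le1\}$. The weight $e^{{\tt e}/2}$ gives $G_x=2K_x+\mathcal O(\ep K(t)e^{-{\tt e}/2})$. So $H(x,x)$ is comparable to $L^{(d-1)/2}K(t)^2$, and hence to $K(2t)$.

To differentiate in $\sy$, pull \eqref{layer} back by diffeomorphisms of $\partial\Omega$ that depend smoothly on $\sy$ and send a fixed point to $\sy$. The quantities $|z-z'|^2$ and $(z-z')\cdot\nu(z')$ vanish to second order on the diagonal, so their $\sy$-derivatives are $\mathcal O(|z-z'|^2)$ and $\mathcal O(\ep|z-z'|^2)$. Hence the derivatives of $\mathcal K$ have norm $\mathcal O(\ep)$. The derivatives of ${\tt e}$ in $(\sy,t/L)$ are $\mathcal O({\tt e})$, and those of order $k$ of $K_x/K(t)$ and $\partial_\nu K_x/K(t)$ are $\mathcal O((1+{\tt e})^ke^{-{\tt e}})$. Differentiating \eqref{layer} now gives the $C^3$ bound.
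\end{proof}

\subsection{Trusses and joints}

This subsection and the next concern the fixed domain $\Omega$ and do not involve $\ep$.

A \emph{truss} consists of finitely many \emph{nodes} $x_v\in\Omega$ and \emph{members} $e$ of two kinds. A \emph{bar} is a segment in $\Omega$ joining two nodes. An \emph{anchor} joins a node, lying in a tubular neighborhood of $\partial\Omega$, to the nearest boundary point. The length $\ell_e$ of a member is a smooth function of $x=(x_v)$. A \emph{stress} is a family of numbers $t_e$, called tensions, with
\[
\sum_et_e\,d\ell_e=0 .
\]
Equivalently, the forces $-t_e\nabla_{x_v}\ell_e$ have zero sum at each node $v$. For $t_e>0$ this force points from $x_v$ along $e$.

A \emph{flex} is a vector $\xi=(\xi_v)$ with $d\ell_e(\xi)=0$ for all $e$. Let $\kk$ be the space of Killing fields tangent to $\partial\Omega$, identified with their values at the nodes. Every element of $\kk$ is a flex, and the truss is \emph{rigid} if there are no others. In that case the $d\ell_e$ span the annihilator of $\kk$. If $(t_e)$ is a stress, then $\kk$ lies in the kernel of the form
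\[
\mathcal B=\sum_et_eD^2\ell_e,
\]
because $\sum t_e\ell_e$ is invariant under the isometries of $\Omega$.

Let $\ff_1,\dots,\ff_k$ be nonzero vectors with distinct directions and zero sum. A \emph{joint} for them is a finite connected graph in $\R^d$ with straight edges, $k$ of which are rays, and with a positive tension on each edge, such that:
\begin{itemize}
\item the $j$th ray pulls with force $\ff_j$, and each vertex is balanced and has degree at least $3$;
\item adjacent edges form angles larger than $60^\circ$, and nonadjacent edges are disjoint;
\item either the graph is a tree, or $d=2$ and the bounded edges form a convex polygon.
\end{itemize}

A joint persists, and varies smoothly, under small changes of the $\ff_j$ (with zero sum) and of the lengths $n_j$ of its bounded edges. For a tree this is clear, since the $\ff_j$ determine all forces and hence all directions. For a polygon they determine the forces ${\tt g}_j$ along the sides up to a common vector ${\tt g}$. This vector is fixed by the closing condition
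\begin{equation}\label{close}
\sum_jn_j\frac{{\tt g}_j+{\tt g}}{|{\tt g}_j+{\tt g}|}=0,
\end{equation}
whose differential in ${\tt g}$ is positive definite.

We may therefore take the lengths rational. After a dilation they are integers and nonadjacent edges are at distance at least $3$. Mark points at unit spacing along all edges, starting from the vertices. By the angle condition,
\begin{equation}\label{marks}
\text{nonconsecutive marked points are at distance at least }1+c,\ \text{for some }c>0 .
\end{equation}

\begin{proposition}\label{truss}
The domain $\Omega$ contains a truss with a stress $t_e>0$ and the following properties.
\begin{itemize}
\item[(T1)] Members meet only at common nodes, and the forces at each node admit a joint.
\item[(T2)] Every stress is a multiple of $(t_e)$.
\item[(T3)] $\mathcal B[\xi,\xi]>0$ for every flex $\xi\notin\kk$.
\item[(T4)] There are closed intervals $I_1,\dots,I_d\subset(0,1)$ and a map $\Psi$, affine in each variable, which embeds a neighborhood of $I_1\times[0,1]^{d-1}$ in $\Omega$. There the vectors $\partial_j\Psi$ form angles in $(60^\circ,120^\circ)$. Each segment $\Psi(I_1\times\{\epsilon\})$, $\epsilon\in\{0,1\}^{d-1}$, lies in the interior of a bar, and the sets
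\[
\Psi\big(I_1\times\dots\times I_{j-1}\times[0,1]\times\{0,1\}^{d-j}\big),\qquad2\le j\le d,
\]
meet the truss only in these segments.
\end{itemize}
\end{proposition}

Property (T3) is a form of the prestress stability of Connelly and Whiteley \cite{CW}.

\subsection{Construction of the truss}

We first build a rigid truss satisfying (T1), and then add weak members which couple all its tensions. Steps 1--3 deal with $d\ge3$, Step 4 with $d=2$, and Step 5 with both cases.

\medskip\noindent{\bf Step 1.} \emph{A rigid truss for $d\ge3$.}
Fix $a>0$ so small that $\{\rho<4a\}$ is a tubular neighborhood of $\partial\Omega$, and that every ray starting in $\{\rho\le a\}$ in a unit direction $\omega$ with $\omega\cdot\nabla\rho=1/d$ reaches $\{\rho=2a\}$ with $\rho$ increasing. Let $\varphi\in C_c^\infty(\R^d)$ vanish outside $\Omega$ and be a nondecreasing function of $\rho$ in $\Omega$, equal to $e^{-1/\rho}$ for $\rho\le2a$ and constant for $\rho\ge3a$. We discretize the stress tensor $\varphi\,\mathrm{Id}$. Its divergence is parallel to $\nabla\rho$, so anchors can balance it.

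Let $M=2d+4$, let $h$ be small, and put $\rho_h=(M|\log h|)^{-1}$. Call \emph{cells} the cubes of the lattice $h\mathbb Z^d$ that meet $\{\rho>\rho_h\}$, and \emph{core cells} those that meet $\{\rho>a\}$. Each of these families is connected through facets. The vertices of the cells are nodes, and any two vertices of a cell are joined by a bar.

For $\tau\in\{-1,0,1\}^d\setminus\{0\}$ let $\beta_\tau$ be $1$, $\beta$ or $\beta^2$ according as $\tau$ has one, two, or more nonzero entries. Here $\beta>0$ is small and depends only on $d$. Choose one $\tau$ from each pair $\pm\tau$, and give the segment $[x,x+h\tau]$ the tension $\beta_\tau|\tau|S_\tau(x)$, where
\[
S_\tau(x)=h\sum_{k\le0}(\tau\cdot\nabla\varphi)(x+kh\tau).
\]
By the Euler-Maclaurin formula, $S_\tau=\varphi+\sum_{j=1}^Mc_jh^j(\tau\cdot\nabla)^j\varphi+\mathcal O(h^{M+1})$. Also $|\nabla^j\varphi|\le C\rho^{-2j}\varphi$, and $\varphi\ge h^M/2$ within distance $\mathcal O(h)$ of the cells. Therefore $S_\tau=(1+o(1))\varphi$ there, uniformly as $h\to0$.

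The $3^d-1$ segments issuing from a node $x$ exert the total force
\[
\sum_\tau\beta_\tau\big(S_\tau(x)-S_\tau(x-h\tau)\big)\tau=h\sum_\tau\beta_\tau(\tau\cdot\nabla\varphi)\tau=c_\beta h\nabla\varphi(x),\qquad c_\beta>0,
\]
by cubic symmetry. If it is not zero, we cancel it with an anchor at $x$.

Some of these segments lie in no cell. We cut each of them at one third of its length from $x$, and make the cut point $y$ a node, joined to $x$ by a bar. Then $\rho(y)=\rho_h+\mathcal O(h)$, so this bar has tension $\mathcal O(h^M)$. Choose unit vectors $\omega_1,\dots,\omega_d$ which form, with $-\nabla\rho(y)$, a regular simplex centered at $0$. Thus $\omega_j\cdot\nabla\rho=1/d$. Since $d\ge3$, we can take the component of $\omega_1$ orthogonal to $\nabla\rho$ to be orthogonal to $\tau$, and then
\begin{equation}\label{third}
|\omega_1\cdot\tau|\le|\tau|/3 .
\end{equation}
Put an anchor at $y$. For each $j$, join $y$ by a bar, called a \emph{tie}, to a core node within $\mathcal O(h)$ of the point where the ray $y+\R_+\omega_j$ reaches $\{\rho=2a\}$. The node $y$ is balanced by giving these $d+1$ members suitable tensions $(1+o(1))h^{M-1}$.

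The only unbalanced forces are now those of the ties on the core nodes. Their total size is $\mathcal O(h^{M-1-d})$. They annihilate $\kk$, being a combination of the $d\ell_e$. We claim that for displacements $\xi$ of the core nodes
\begin{equation}\label{korn}
\operatorname{dist}_{\ell^\infty}(\xi,\kk)\le Ch^{-d-1}\max_e|d\ell_e(\xi)|,
\end{equation}
where $e$ runs over the bars of core cells and the anchors with $a<\rho<2a$. Let the maximum be $1$. A complete graph that affinely spans $\R^d$ is infinitesimally rigid. So on each cell $\xi$ is within $C$ of a Killing field of $\R^d$. The fields of two cells with a common facet differ by $\mathcal O(h^{-1})$ on $\Omega$. Hence $\xi$ is within $Ch^{-d-1}$ of a single Killing field $Z$, and $Z\cdot\nabla\rho=\mathcal O(h^{-d-1})$ at the nodes in $\{a<\rho<2a\}$. On the finite dimensional space of Killing fields, the seminorm $\sup_{a<\rho<2a}|Z\cdot\nabla\rho|$ vanishes exactly on $\kk$. This proves \eqref{korn} for small $h$.

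By duality, the unbalanced forces can be cancelled by changing the tensions of the members in \eqref{korn} by $\mathcal O(h^{M-2d-2})=\mathcal O(h^2)$. These tensions were at least $ch$, so we obtain a positive stress.

The same argument shows that the truss is rigid, because each cut point is held by $d$ independent members. It also remains rigid when any one node is deleted together with its members. Indeed, a cell or a facet with one vertex removed has the same affine span, and any $d$ vertices of the regular simplex are linearly independent.

\medskip\noindent{\bf Step 2.} \emph{Joints for $d\ge3$.}
At first we ignore intersections. We seek an abstract tree whose rays are the members at a given node, and which satisfies the angle condition when each edge has the direction of the force it carries. A ray with a relatively small force can be attached, at a new trivalent vertex, to any ray with which it makes an angle whose cosine is at most $0.4$ in absolute value. As the ratio of the forces tends to zero, the new angles are close to $180^\circ$ or lie in $(66^\circ,114^\circ)$. Any number of rays can be attached if their total force is small enough.

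At a lattice node start from the star of the $2d$ directions $\pm e_i$. Attach each ray $\pm e_i\pm e_j$ to an orthogonal ray $e_k$, and each remaining ray $\tau$ to an orthogonal ray $e_i\pm e_j$. This works for $\beta$ small. The anchor and the ties have total force $o(\varphi(x))$. They can be attached too, because
\begin{equation}\label{cos}
\text{every unit vector has }|\cos|\le0.4\text{ with some }e_i\text{ or }e_i\pm e_j .
\end{equation}
(If three coordinates exceed $0.4$ in modulus, their moduli lie in $(0.4,0.83)$.) At a cut point start from the star of the simplex and use \eqref{third}. We now fix $h$.

Since the truss is rigid, the rank of $(d\ell_e)$ is locally constant. So the nodes can be moved slightly, with a small change of the stress. As $d\ge3$, for generic positions the members meet only at common nodes, and bars without a common node are skew.

Moreover, at a given node $v$ we can realize any small change of the forces of the bars that preserves their sum. We move the other ends of these bars and adjust their tensions. The small forces left at the other nodes annihilate $\kk$, and are absorbed by the truss without $v$, which is rigid. After finitely many such changes we obtain the following open property: whenever the members at a node are split into four nonempty groups, the total forces of any three groups are linearly independent.

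Consider now two nonadjacent edges of one of the trees, and an edge on the path between them. These three edges split the rays into four nonempty groups, so their directions are linearly independent. Hence the lines containing the first two edges meet only if the lengths of the bounded edges satisfy a nontrivial linear equation. Generic lengths therefore give a joint, and (T1) holds.

\medskip\noindent{\bf Step 3.} \emph{Links for $d\ge3$.}
A \emph{link} is a segment in $\Omega$ which joins interior points of two skew bars and makes an angle in $(60^\circ,120^\circ)$ with both. If $h$ was chosen small enough, any two bars are connected by a sequence of links. Indeed, a bar which is not in a core cell has an interior point in $\{\rho\le a\}$. From this point we follow a direction as in \eqref{third} up to $\{\rho=2a\}$, where \eqref{cos} provides a suitable bar of a core cell within distance $\mathcal O(h)$. Next, given two bars of one core cell, move a distance $a/2$ in a direction orthogonal to both. Both can be linked to a lattice bar found there, parallel to the first. Finally, adjacent core cells share bars.

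Fix a cell in $\{\rho>3a\}$, and let $\Psi$ be the map, affine in each variable, that sends $\{0,1\}^d$ to its perturbed vertices. For generic nodes, the image of each two-dimensional face lies on a hyperbolic paraboloid that contains no member other than the four sides of the face.

The links between two skew bars form an open two-parameter family, and those meeting a given third line form a null set. So we can choose finitely many links that connect all the bars, are mutually disjoint, meet the truss only at their ends, and do not lie on these paraboloids.

For generic $(y_1,\dots,y_d)$, the segments $\Psi(y_1,\dots,y_{j-1},[0,1],\epsilon)$, $\epsilon\in\{0,1\}^{d-j}$, meet no member or link, except at their ends when $j=2$. For $j=2$ this holds because a line not contained in a paraboloid meets it in at most two points. For $j\ge3$ it holds because a curve has a null projection to $\R^{j-1}$. Small intervals $I_j$ about the $y_j$ give (T4).

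\medskip\noindent{\bf Step 4.} \emph{The case $d=2$.}
We use the Maxwell reciprocity between a Delaunay triangulation and its Voronoi diagram, with a point set chosen as in Chew's meshing method \cite{Ch}.

Let $\Gamma$ be a component of $\{\rho=a\}$, with $a$ small, curvature $k$ and normal $\nu=-\nabla\rho$. For a small parameter $\epsilon$, divide $\Gamma$ by points $z_j$ into $\lfloor|\Gamma|/h\rfloor$ arcs of equal measure $(1+\epsilon k')\,ds$. Let $h_j$ be their lengths. We want points $x_j=z_j+s_j\nu_j$ with
\begin{equation}\label{trap}
(x_{j+1}-x_j)\cdot(\nu_j+\nu_{j+1})=0 .
\end{equation}
By Taylor's formula this reads $s_{j+1}-s_j=ck'(z_j)h_j^3+\mathcal O(h^4)$, with a numerical constant $c\ne0$. The sum of the increments around $\Gamma$ is
\[
ch^2\int_\Gamma k'(1+\epsilon k')^{-2}\,ds+\mathcal O(h^3).
\]
Unless $\Gamma$ is a circle, this has opposite signs at $\epsilon=\pm\epsilon_0$, for fixed small $\epsilon_0$ and small $h$. So it vanishes for some $\epsilon$. On a circle all the increments vanish. In both cases \eqref{trap} has a closed solution with $s_j=\mathcal O(h^2)$, and all $h_j$ are within one percent of $h$.

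Do this for every component. Let $P$ be the polygonal domain with vertices $x_j$, and put $x_j'=x_j+h\nu_j$. By \eqref{trap}, $x_jx_{j+1}x'_{j+1}x'_j$ is an isosceles trapezoid, close to a square. Add points of $P$ to the $x_j,x_j'$ for as long as the set stays $0.9h$-separated. Each trapezoid is inscribed in a closed disc containing no other point of the set. So the trapezoids are Delaunay cells, and further Delaunay cells tile $P$.

The Voronoi cell of a point $x\in P$ of the set does not cross the polygons through the centers of these discs. By maximality it lies in the open disc $B(x,0.9h)$, and it contains $B(x,0.45h)$. Thus all circumradii are smaller than the minimal distance in the set. This survives a small generic displacement of the added points. No Delaunay cell has three of the $x_j$ as vertices, so after this displacement the cells in $P$ are triangles, not all equilateral. Their angles lie in $(30^\circ,120^\circ)$.

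The edges of the triangles are the bars, and there is an anchor at each $x_j$. The tension of a member is the length of the dual Voronoi edge; for the anchor at $x_j$ this is the edge separating $x_j$ from $x_j'$. This is a positive stress, because Voronoi cells are closed polygons. A flex is the restriction of a Killing field orthogonal to $\nu_j$ at every $x_j$, so the truss is rigid for small $h$.

Let $q_1,\dots,q_n$ be the vertices of the Voronoi cell of a node $x$. The triangle $xq_iq_{i+1}$ has an angle less than $2\arccos\frac12=120^\circ$ at $x$. Its angle at $q_i$ is half of an arc between consecutive points of the set on the empty circle centered at $q_i$. This is less than $120^\circ$, since there are at least two other arcs, each exceeding $60^\circ$. The same holds at $q_{i+1}$. The set where the convex function
\[
y\longmapsto\max\{1,(q_1-x)\cdot y,\dots,(q_n-x)\cdot y\}
\]
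is not differentiable is a convex polygon with $n$ radial rays. Take the jumps of the gradient as tensions. The angles are supplementary to those of the triangles $xq_iq_{i+1}$, so this is a joint.

In each triangle we take as links the three perpendiculars to the sides from a point near the incenter, chosen so that all the feet are distinct. They form angles larger than $60^\circ$, and they balance when their tensions are proportional to the sides. For (T4), let $\Psi$ parametrize a small isosceles trapezoid across a corner of angle less than $60^\circ$.

\medskip\noindent{\bf Step 5.} \emph{Putting the links under tension.}
Make the ends of the links into nodes, subdividing the bars accordingly, and make the links into bars. Prescribe the ratio of tension to length on every bar. For the pieces of an old bar $e$, it is the ratio that corresponds to a tension $t_e$ in the present position. For the links, it corresponds to a tension $\varsigma>0$, multiplied by the length of the side if $d=2$.

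With the old nodes fixed, the balance at the new nodes is a linear Dirichlet problem on a graph. Its solution is smooth in $(t,\varsigma)$ up to $\varsigma=0$, where it is the present position. (For $d=2$, divide the equations at the central nodes by $\varsigma$.) The resulting forces on the old nodes annihilate $\kk$, and for $\varsigma=0$ they equal $-\sum t_e\nabla\ell_e$. By rigidity and the implicit function theorem, they vanish for some $t=t(\varsigma)$ close to the original stress.

For small $\varsigma$ we thus have a positive stress on the new truss. Properties (T1) and (T4) persist, after a small change of $\Psi$. The joint at a new node is a single vertex. The three members at a new node are pairwise nonparallel, so their tensions in any stress are determined up to a common factor. Since the links connect all the old bars, and the tension of an anchor is determined by the bars at its node, (T2) holds.

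If (T3) failed for a sequence $\varsigma\to0$, we would get in the limit a unit flex $\xi\perp\kk$ of the subdivided truss with $\mathcal B[\xi,\xi]\le0$. On the old nodes $\xi$ is a flex of the rigid truss, so it agrees with some $Z\in\kk$. Then $\xi'=\xi-Z$ vanishes at the old nodes, and
\[
\mathcal B[\xi,\xi]=\mathcal B[\xi',\xi']=\sum\frac{t_e}{\ell_e}|\xi'_v-\xi'_{v'}|^2,
\]
where the sum is over the pieces $e=vv'$ of the old bars. So $\xi'$ vanishes on the old bars. Being a flex, it also vanishes at the central nodes if $d=2$. Hence $\xi\in\kk$, a contradiction. Proposition \ref{truss} is proved. \qed

\section{Solutions of the Cahn-Hilliard equation with many spheres}

\subsection{The Lyapunov-Schmidt reduction}

Let $\mathcal C$ be the set of $X=(x_1,\dots,x_N)\in D^N$ with $|x_i-x_j|>L$ for $i\ne j$ and $2\rho(x_i)>L$. A subscript $i$ on $w,\tilde w,\sigma,\chi,\zeta$ or $\mathcal L$ denotes translation to $x_i$.

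\begin{proposition}\label{red}
There is a smooth function $J$ on $\mathcal C$, invariant under the isometries of $D$, of the form
\[
J(X)=\sum_{i<j}K(|x_i-x_j|)+\frac12\sum_iH(x_i,x_i)+\mathcal R(X),\qquad\|\mathcal R\|_{C^2}\lesssim e^{-L-g/10},
\]
such that each critical point of $J$ gives a solution $v$ of \eqref{veq} with $\|v-\sum\chi_iw_i\|_{C^1}\lesssim e^{-2g/5}$.
\end{proposition}

\begin{proof}
We work on the slightly larger set defined with $L-4$ in place of $L$.

\medskip\noindent{\bf Step 1.} \emph{The approximate solution.}
Let $U$ solve $-\Delta U+U=\sum\sigma_i$, $\partial_\nu U=0$. By \eqref{N} it has exactly the required integral. By \eqref{mean}, $U=\sum(\tilde w_i+AH(x_i,\cdot))$. In $B_i=B(x_i,b)$ write $U=\tilde w_i+t_i$. Lemmas \ref{bubble} and \ref{green} give
\[
|t_i|\lesssim e^{-g+|x-x_i|-R}\le e^{-3g/5},\qquad\tilde w_i|t_i|\lesssim e^{-g}\qquad\text{in }B_i,
\]
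and $|U|\lesssim e^{-2g/5}$ outside these balls. Since $p$ vanishes to second order at $0$,
\begin{equation}\label{err}
|\sigma-p(\tilde w)|\lesssim e^{-4g/5},\qquad|-\Delta U+U-p(U)|\lesssim e^{-4g/5}.
\end{equation}
Let $\mathcal I(v)=\int_D\big(\frac12|\nabla v|^2+\frac12v^2-P(v)\big)$, where $P(v)=\int_0^vp$. By the above bounds $P(U)$ equals $P(\tilde w_i)+\sigma_it_i$ in $B_i$, and $0$ elsewhere, up to errors $\lesssim e^{-6g/5}$. The quadratic part of $\mathcal I(U)$ is $\frac12\sum\int\sigma_i(\tilde w_i+t_i)$, and $\int\sigma_it_i=At_i(x_i)$ by \eqref{mean}. Hence, with $\mathcal I_0$ independent of $X$,
\begin{equation}\label{energy}
|\mathcal I(U)-\mathcal I_0+A^2\mathcal V(X)|\lesssim e^{-6g/5},\qquad\mathcal V=\sum_{i<j}G(x_i,x_j)+\frac12\sum_iH(x_i,x_i).
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{The linear problem.}
Let $Y_{ik}=\chi_i\partial_kw_i$. Given $h\in L^{2d}(D)$ and numbers $a_{ik},a_0$, we look for $\phi\in W^{2,2d}(D)$ with $\partial_\nu\phi=0$, and numbers $c_{ik},c_0$, such that
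\begin{equation}\label{lin}
-\Delta\phi+\phi-p'(U)\phi=h+c_0+\sum c_{ik}Y_{ik},\qquad\int\phi Y_{ik}=a_{ik},\qquad\int\phi=a_0 .
\end{equation}
Suppose the data have norm $1$. Let $\phi_0$ solve $-\Delta\phi_0+\phi_0=h$, $\partial_\nu\phi_0=0$. By Lemma \ref{bubble}(2) we can solve in $\R^d$
\[
\mathcal L_i\phi_i=\chi_ip'(w_i)\phi_0+\sum_kc_{ik}Y_{ik},\qquad\int(\phi_0+\phi_i)Y_{ik}=a_{ik}.
\]
Here the $c_{ik}$ make the right hand side orthogonal to the kernel, and the constraints are met by adding an element of the kernel. Set
\[
\phi=\phi_0+\sum\chi_i\phi_i+c_0\Big(1+\sum\chi_i\zeta_i\Big).
\]
The last bracket is radial in each $B_i$, hence orthogonal to all $Y_{ik}$. By Lemma \ref{bubble}(3) and \eqref{N}, its integral is at most $|D|-cNR^{d+1}\le-1$. So we can choose $c_0$ with $\int\phi=a_0$.

The norm of $(\phi,c)$ is $\lesssim1$. Since $\mathcal L(1+\zeta)=1$, and $\phi_i,\zeta_i$ and their gradients are $\lesssim e^{-g/5}$ where $\chi_i\neq1$, \eqref{lin} holds up to errors $\lesssim e^{-g/5}$. A Neumann series removes these errors. The problem has Fredholm index zero, so it is uniquely solvable, and the solution operator has norm $\lesssim1$.

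\medskip\noindent{\bf Step 3.} \emph{The reduced function.}
By \eqref{err} and the contraction principle there is a unique small solution $(\phi,c)$ of
\[
-\Delta v+v-p(v)=c_0+\sum c_{ik}Y_{ik},\qquad v=U+\phi,\qquad\int\phi Y_{ik}=\int\phi=0,
\]
with $\partial_\nu\phi=0$. Its norm is $\lesssim e^{-4g/5}$. It depends smoothly on $X$, and differentiating the equation shows that its derivatives of any fixed order are $\lesssim1$. Define $J=A^{-2}(\mathcal I_0-\mathcal I(v))$. Uniqueness gives the invariance of $J$.

We have $|\mathcal I(v)-\mathcal I(U)|\lesssim e^{-8g/5}$, so $A^2|J-\mathcal V|\lesssim e^{-6g/5}$ by \eqref{energy}. The derivatives of order $48$ of $A^2(J-\mathcal V)$ are $\lesssim1$. Interpolation along unit segments gives $A^2\|J-\mathcal V\|_{C^2(\mathcal C)}\lesssim e^{-23g/20}$. At the scale $L$ the boundary is asymptotically flat, so ${\tt d}(x_i,x_j)\ge(\sqrt2-o(1))L$ for $i\ne j$. Thus the terms $H(x_i,x_j)$ are negligible by Lemma \ref{green}. Since $A^2=e^{L-g+o(L)}$, the bound on $\mathcal R$ follows.

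Finally, $\int v$ does not depend on $X$, so $\partial_{x_{jl}}\mathcal I(v)=\sum c_{ik}\int Y_{ik}\partial_{x_{jl}}v$. Differentiating the constraints,
\[
\int Y_{ik}\partial_{x_{jl}}v=\int Y_{ik}\partial_{x_{jl}}U-\int\phi\,\partial_{x_{jl}}Y_{ik}=-\delta_{ij}\delta_{kl}\int\chi(\partial_1w)^2+\mathcal O(e^{-g/5}).
\]
This matrix is invertible. So all $c_{ik}$ vanish at a critical point of $J$.
\end{proof}

\subsection{A model problem on the truss}

We consider finite sets $X\subset D$ in which some pairs of points are designated as \emph{bonds} and some points as \emph{feet}. Their model energy is
\[
V(X)=\sum_{\text{bonds}}K(|x_i-x_j|)+\frac12\sum_{\text{feet}}H(x_i,x_i).
\]
We regard $\nabla_{x_i}V$ as the force on $x_i$. A bond pulls its ends together with tension $|K'|$.

Fix $\alpha\in(0,1)$ and the truss of Proposition \ref{truss}. Replace each node by its joint, subdivided into unit edges as in \eqref{marks}, and choose one vertex of each joint as its \emph{root}. Replace each bar $e$, together with the two corresponding rays, by a chain of
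\[
n_e=\Big\lfloor\frac{\Lambda\ell_e}{(1+\alpha)L}\Big\rfloor
\]
bonds. Do the same for each anchor, and let the free end of its chain be a foot. This defines an abstract graph with $\mathcal O(\Lambda/L)$ vertices.

We write the positions of the roots as $\Lambda(x_v+\xi_v)$, and let $\Pi$ be the orthogonal projection onto $\kk$. We will use twice the following observation. If a function is invariant under the isometries of $D$, and its gradient is a nonzero multiple of $\Pi\xi$ at the roots and zero elsewhere, then
\begin{equation}\label{balance}
\Pi\xi=0,\quad\text{provided }\xi\text{ is small}.
\end{equation}
Indeed, invariance gives $\langle\Pi\xi,Z(x+\xi)\rangle=0$ for all $Z\in\kk$, and we take $Z$ with $Z(x)=\Pi\xi$. This plays the role of the balancing formula in \cite{HK}.

\begin{lemma}\label{frame}
The graph can be placed in $D$ as a configuration $X^1$ with the following properties.
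\begin{enumerate}
\item The chains are straight and, after division by $\Lambda$, converge to the members of the truss. The bond lengths, and the numbers $2\rho$ at the feet, are $(1+\alpha+o(1))L$.
\item All other distances between points, and the numbers $2\rho$ at all other points, are at least $(1+c_*)L$, where $c_*>0$ depends only on the truss.
\item For some $\lambda=e^{-(1+\alpha+o(1))L}$ and $Q=\frac12\lambda\Lambda|\Pi\xi|^2$, the configuration $X^1$ is critical for $V+Q$, and $\|D^2(V+Q)(X^1)^{-1}\|\lesssim e^{(1+\alpha)L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a small unknown, and put $l=(1+s)(1+\alpha)L$ and $\lambda=|K'(l)|$. For $q=(q_i)$ near $0$ we solve
\begin{equation}\label{loads}
\nabla V(X)+\lambda\Pi\xi=\lambda q,
\end{equation}
where $\Pi\xi$ acts on the roots. We use forces, rather than positions, as unknowns.

A bond carrying the force $\lambda\ff$ is parallel to $\ff$ and has length $l-\log|\ff|+\mathcal O(L^{-1})$. By Lemma \ref{green}(2), the position of a foot can be parametrized by $\sy\in\partial\Omega$ and $T>0$ in such a way that it equals $\Lambda\sy-(l/2+\mathcal O(1))\nu(\sy)$, and the boundary term of $V$ exerts on it the force $\lambda(T\nu(\sy)+\mathcal O(L^{-1}))$. These expansions hold in $C^1$ with respect to $(s,\ff,\sy,T)$, when $|\ff|$ and $T$ stay in compact subsets of $(0,\infty)$.

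The unknowns are $s$, $\xi$, the parameters $(T_e,\sy_e)$ of the foot of each anchor, and the force $\lambda T_e\omega_e$, $|\omega_e|=1$, in one chosen bond of each bar. Equation \eqref{loads} at the points other than the roots determines the forces in all bonds. For polygonal joints we also use the closing condition, which is a $C^1$-small perturbation of \eqref{close}. The forces determine the bond vectors. It remains to impose \eqref{loads} at the roots and to require that every chain end at the right place. We add the normalization $\sum T_e=\sum t_e$.

The joints have size $\mathcal O(L)=o(\Lambda)$. So for $q=0$ the remaining equations converge in $C^1$ to the balance of forces at the nodes, with the additional term $\Pi\xi$, together with
\begin{align*}
(x_{v'}+\xi_{v'})-(x_v+\xi_v)&=(1+s)\ell_e(x)\,\omega_e&&\text{for a bar }e=vv',\\
\sy_e-(x_v+\xi_v)&=(1+s)\ell_e(x)\,\nu(\sy_e)&&\text{for an anchor }e\text{ at }v.
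\end{align*}
After elimination of $\omega_e$ and $\sy_e$, the limit system is
\[
\sum_eT_e\nabla\ell_e(x+\xi)=\Pi\xi,\qquad\ell_e(x+\xi)=(1+s)\ell_e(x),\qquad\sum_eT_e=\sum_et_e .
\]
It is a square system of fixed size, with the solution $(\xi,s,T)=(0,0,t)$.

This solution is nondegenerate. An element of the kernel of the linearization satisfies
\[
\sum\dot T_e\nabla\ell_e+\mathcal B\dot\xi=\Pi\dot\xi,\qquad d\ell_e(\dot\xi)=\dot s\,\ell_e,\qquad\sum\dot T_e=0 .
\]
Multiplying the second equation by $t_e$ and summing gives $\dot s=0$, so $\dot\xi$ is a flex. Testing the first equation with $\kk$ gives $\Pi\dot\xi=0$. Testing it with $\dot\xi$ gives $\mathcal B[\dot\xi,\dot\xi]=0$. Hence $\dot\xi=0$ by (T3), and then $\dot T=0$ by (T2).

The inverse function theorem gives a solution $X^1$ for $q=0$, with $(\xi,s,T)\to(0,0,t)$. This proves (1), and (2) follows from (T1) and \eqref{marks}. By \eqref{balance}, $\Pi\xi=0$ at $X^1$.

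The $q$-derivatives of the equations are $\lesssim1$. So the solution extends smoothly to $X(q)$ for $q$ near $0$, with $\|D_qX(0)\|\lesssim1$. Define $Q$ with the value of $\lambda$ at $q=0$. Differentiating \eqref{loads} at $q=0$, where $\Pi\xi=0$, we get $D^2(V+Q)\,D_qX=\lambda\,\mathrm{Id}$. This proves (3).
\end{proof}

\subsection{Attaching weaker chains}\label{attach}

We keep $Q$ fixed and add points and bonds to the graph. We say that a configuration has \emph{order} $\alpha$ if it is critical for $V+Q$, its bond lengths and the numbers $2\rho$ at its feet exceed $L$, and the inverse of the Hessian of $V+Q$ is $\lesssim e^{(1+\alpha)L}$.

Within distance $1$ of such a configuration, the second and third derivatives of $V+Q$ are $\lesssim e^{-L}$. The contraction principle therefore gives:

\begin{lemma}\label{ift}
Let $X$ have order $\alpha$, and let $\|W\|_{C^2}\lesssim e^{-(1+\alpha')L}$ within distance $1$ of $X$, where $\alpha'>2\alpha$. Then $V+Q+W$ has a unique critical point within $e^{-\alpha'L/2}$ of $X$. Its distance to $X$ is $\lesssim e^{-(\alpha'-\alpha)L}$, and the inverse of the Hessian there is $\lesssim e^{(1+\alpha)L}$.
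\end{lemma}

\begin{lemma}\label{chains}
Let $X$ have order $\alpha$ and let $\alpha'>2\alpha$. Join some pairs of points of $X$ by new straight, evenly spaced chains, with bond lengths in $[(1+\alpha')L,(1+2\alpha')L]$ and at most $N$ points in all. After a displacement of size $o(1)$ the enlarged configuration has order $2\alpha'$.
\end{lemma}

\begin{proof}
As coordinates for the inner points of a new chain, take their deviations from the evenly spaced points between its ends $x,x'$. When the deviations vanish, the energy is critical with respect to them, for all positions of the old points. A chain with $n$ bonds then contributes $nK(|x-x'|/n)$. Apply Lemma \ref{ift} with $W$ the sum of these contributions.

At the resulting critical point the Hessian is block diagonal in our coordinates. The block of the old points is controlled by Lemma \ref{ift}. The block of a new chain is the tensor product of the discrete Dirichlet Laplacian on a path with the matrix $D^2K$. The eigenvalues of the latter are $K''(r)$ and $K'(r)/r$, where $r$ is the bond length. So the inverse of this block is $\lesssim e^{(1+2\alpha')L}$.
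\end{proof}

Fix $\gamma\in(0,1/10)$ with $4\gamma\le c_*$ and $4\gamma L\le g/10$. We also take it so small that two points at distances at least $1$ from the vertex of any of the angles in (T4), or of their supplements, and on different sides, are more than $1+5\gamma$ apart. Put
\[
\alpha_j=5^{\,j-d-1}\gamma/8\quad(1\le j\le d+1),\qquad\mu=BL/\Lambda,\qquad I_j'=I_j\cap\mu\mathbb Z,
\]
where $B$ is a large constant.

Let $X^1$ be given by Lemma \ref{frame} with $\alpha=\alpha_1$. There are maps $\Psi_\ep$, affine in each variable, with $\Psi_\ep/\Lambda\to\Psi$, such that the segments $\Psi_\ep(I_1\times\{\epsilon\})$ lie on chains of $X^1$. For $j=2,\dots,d$ in turn, consider the segments
\[
\Psi_\ep(y_1,\dots,y_{j-1},[0,1],\epsilon),\qquad y_i\in I_i',\quad\epsilon\in\{0,1\}^{d-j}.
\]
Their ends lie on segments of the previous generation. Move each end to the nearest point of the corresponding chain, and join the two points by a new chain. Then apply Lemma \ref{chains} with $\alpha=2\alpha_{j-1}$ and $\alpha'=\alpha_j$. Every chain stays within $CL$ of its segment, with $C$ independent of $B$. We call the final configuration $X^d$.

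The \emph{rungs} are the segments
\[
\Psi_\ep([y_1,y_1+\mu],y_2,\dots,y_d),\qquad y_i\in I_i',\quad y_1+\mu\in I_1' .
\]
They join neighboring chains of the last generation, and their number $n_*$ is comparable to $\mu^{-d}$. Their lengths are comparable to $BL$. So, for $B$ large, they can be divided into bonds of the length required by Lemma \ref{chains} with $\alpha'=\alpha_{d+1}$. Given \emph{any} set $S$ of rungs, we attach chains along them to $X^d$ in the same way. We obtain a configuration $X_S$ of order $2\alpha_{d+1}=\gamma/4$, with estimates uniform in $S$.

Two of our segments either meet or are at distance at least $cBL$. Where they meet, they form one of the angles of (T4), its supplement, or a straight angle. The directions of the chains differ from those of the segments by $\mathcal O(B^{-1})$. By (T4), the rest of the truss and $\partial D$ are at distance at least $c\Lambda$. Hence, for $B$ large,
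\begin{equation}\label{sep}
\begin{gathered}
\text{in }X_S\text{, unbonded points are at distance at least }(1+4\gamma)L-1,\\
\text{and }2\rho\ge(1+4\gamma)L-1\text{ except at the feet.}
\end{gathered}
\end{equation}
The number $N_S$ of points of $X_S$ satisfies
\begin{equation}\label{few}
N_S\le CB^{1-d}(\Lambda/L)^d+C\Lambda/L .
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\noindent{\bf Step 1.} \emph{Adding the remaining spheres.}
Since $\ep R\to0$, the domain $D$ contains $(\Delta_d-o(1))|D|/|B_{(1+\theta)R}|$ disjoint balls of diameter $2(1+\theta)R=L+g$. Discard those whose centers are within $L+g$ of $X_S$; there are at most $3^dN_S$ of them. By \eqref{theta}, \eqref{N} and \eqref{few}, we can fix $B$ so large that $N_S<N$ and at least $N$ balls remain. Let $Y^0$ consist of the centers of $N-N_S$ of them.

Let $\mathcal F$ be the compact set of $Y\in D^{N-N_S}$ such that
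\[
|y_i-y_j|\ \ (i\ne j),\qquad\operatorname{dist}(y_i,X_S),\qquad2\rho(y_i)
\]
are all at least $(1+\gamma)L$. It contains $Y^0$. For $Y\in\mathcal F$ and $|X-X_S|\le1$ we have $(X,Y)\in\mathcal C$. By Proposition \ref{red} and \eqref{sep},
\[
J(X,Y)=V(X)+W(X,Y)+\mathcal R'(X,Y),\qquad\|\mathcal R'\|_{C^2}\lesssim e^{-(1+4\gamma)L},
\]
where
\[
W=\sum_{i,k}K(|y_i-x_k|)+\sum_{i<j}K(|y_i-y_j|)+\frac12\sum_iH(y_i,y_i),\qquad\|W\|_{C^2}\lesssim e^{-(1+\gamma)L}.
\]
By Lemma \ref{ift}, the function $J(\cdot,Y)+Q$ has a critical point $X(Y)$, smooth in $Y$, with $|X(Y)-X_S|\lesssim e^{-3\gamma L/4}$. Let $j(Y)$ be the critical value. Since $X_S$ is critical for $V+Q$,
\[
|j(Y)-(V+Q)(X_S)-W(X_S,Y)|\lesssim e^{-(1+3\gamma/2)L}.
\]

By Lemma \ref{green}, each term of $W$ is positive or $\mathcal O(e^{-3L})$. If one of the inequalities defining $\mathcal F$ is an equality, the corresponding term is at least $e^{-(1+\gamma)L-o(L)}$. On the other hand, $|W(X_S,Y^0)|\lesssim e^{-L-g}\le e^{-(1+4\gamma)L}$. So $j$ attains its minimum at an interior point $Y$ of $\mathcal F$.

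The point $(X(Y),Y)$ is critical for $J+Q$. By \eqref{balance} it is critical for $J$. Proposition \ref{red} now gives a solution $u_S$ of \eqref{CH}. By Lemma \ref{bubble}(1), and since $F(u_-)=\mathcal O(R^{-2})$,
\[
\mathcal E_\ep(u_S)\le C\ep^{d-1}\big(NR^{d-1}+|D|R^{-2}\big)\le\frac{C_1}{\ep R_0}.
\]

\medskip\noindent{\bf Step 2.} \emph{Separation.}
Consider a rung in $S\setminus S'$ and two consecutive points $x,x'$ in the middle of its chain. Their distance is between $L$ and $(1+\gamma/4)L+o(1)$, and they are at distance at least $L$ from $X_{S'}$. The added centers of $u_{S'}$ are at least $(1+\gamma)L$ apart. So one of the two points, say $x$, is at distance at least $\gamma L/4$ from every center of $u_{S'}$.

The balls of radius $R$ about the centers of $u_{S'}$ are separated by gaps of size at least $\theta R$. Hence they leave uncovered a part of $B(x,R)$ of volume at least $cR^d$. Otherwise, after rescaling and passing to a limit, a unit ball would be contained in a single other unit ball with a different center. On all but $o(R^d)$ of the uncovered part we have $u_S-u_{S'}\ge1$. Different rungs give disjoint balls, so
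\[
\|u_S-u_{S'}\|_{L^1(\Omega)}\ge c(\ep R)^d\,|S\triangle S'| .
\]

By Hoeffding's inequality, at most $2^{n_*}e^{-n_*/8}$ sets $S'$ satisfy $|S\triangle S'|\le n_*/4$ for a given $S$. A greedy choice therefore gives at least $e^{n_*/8}$ sets whose pairwise symmetric differences exceed $n_*/4$. Recall that $n_*$ is comparable to $(\ep R)^{-d}$.

We have shown that there are constants $\eta,c_1,C_1>0$, depending only on $\Omega$ and $m$, such that along every sequence satisfying \eqref{regime}, eventually
\begin{equation}\label{count}
\log\mathcal N_\ep\Big(\frac{C_1}{\ep R_0},\eta\Big)\ge c_1(\ep R_0)^{-d}.
\end{equation}
If the lower bound in Theorem \ref{main} failed for each $C=k\in\mathbb N$, at some pair $(\ep_k,E_k)$, then $R_0=C_1/(\ep_kE_k)$ would satisfy \eqref{regime} and contradict \eqref{count}.

\medskip\noindent{\bf Step 3.} \emph{The upper bound.}
For a nonconstant solution, $f(\max u)\ge\delta\ge f(\min u)$. For $f(u)=u-u^3$ this forces $|u|\le2/\sqrt3$. Multiplying \eqref{CH} by $u$ then gives $\mathcal E_\ep(u)\le C/\ep$.

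Let $\Phi(u)=\int_0^u\sqrt{2F}$. Then $\int_\Omega|\nabla\Phi(u)|\le\mathcal E_\ep(u)\le E$. For $E\ge1$, extend $\Phi(u)$ to a uniformly bounded function on a fixed cube, with total variation at most $CE$. Divide the cube into subcubes of side comparable to $\eta'/E$. On each of them replace the function by its mean value, rounded to a multiple of $\eta'$. By the Poincar\'e inequality the $L^1$ error is at most $C\eta'$, and there are at most $\exp(C_{\eta'}E^d)$ possible results.

Since $\Phi^{-1}$ is H\"older continuous, for $\eta'$ small two solutions giving the same result are at $L^1$ distance less than $\eta$. This proves the upper bound and completes the proof of Theorem \ref{main}. Corollary \ref{cor} follows from the lower bound with $E=(C\ep|\log\ep|)^{-1}$ and the upper bound with $E=C/\ep$. \qed

\end{document}
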